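\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rt}{\mathrm{rt}}

\title{Routing Permutations on the Square Grid via Matchings\\ in $2.7n+O(\log n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permuting the contents of a square grid by parallel swaps of neighbors is a basic operation on processor arrays and on two-dimensional quantum hardware. The worst-case number of rounds is the routing number of the grid. For the $n\times n$ grid, the bounds known since the early 1990s are the diameter $2n-2$ and the $3n$ rounds of the column--row--column algorithm. This work shows that $2.7n+O(\log n)$ rounds suffice for every permutation. The schedule is computed deterministically in polynomial time. We also show that an algorithm which moves along one axis per round, in an order fixed in advance, needs more than $2\sqrt2\,n-5$ rounds. As $2\sqrt2>2.82$, no arrangement of row phases and column phases achieves the new bound.
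\end{abstract}

\section{Introduction}

Many machines store one item at each site of a square grid and let only neighboring sites interact. Items that are far apart must first be brought together. If there is no spare storage, this is done by swapping neighbors. On a quantum processor, for example, every round of disjoint swaps adds a layer to the circuit. The number of rounds needed for an arbitrary permutation therefore bounds the slowdown caused by the grid.

The classical algorithm has three phases. It permutes the columns so that every row contains one item for each destination column. It then permutes the rows, and finally the columns again. On the $n\times n$ grid each phase takes $n$ rounds. This is optimal up to a constant factor, since opposite corners are $2n-2$ steps apart. The question addressed here is whether the constant $3$ is necessary. We show that it is not, and reduce it to $2.7$.

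To see the difficulty, try to shorten the last phase by $0.15n$ rounds. Items destined for the bottom $0.15n$ rows may then not use the top row in the middle phase. If the permutation is the transposition, these items fill $0.15n$ whole columns. The grid is always full, so one item from each of these columns ends up in the top row. Hence some items must travel horizontally while the first phase is still running, and they must do so without delaying it.

Our algorithm makes room for these moves. It first splits every column evenly into two halves. A row at distance $d$ from the boundary is finished with this step after about $d$ rounds, and it can then spend up to $0.35n$ rounds on horizontal moves. A cut argument, based on the isoperimetric inequality of the path, shows that these moves can supply every column with items that are allowed in the outermost rows. Items that have already been delayed must not be overrepresented in those rows, and the same cut argument takes care of this.

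The result has three limitations. First, it does not determine the constant, which now lies between $2$ and $2.7$. Second, the lower order term is large, so the algorithm is not meant for small grids. Third, like the classical algorithm, it needs to know the whole permutation in advance.

The rest of this section defines the problem, states the results and reviews earlier work. The lower bound is proved in \S\ref{sec:lower}. The tools for the upper bound are developed in \S\ref{sec:tools} and combined in \S\ref{sec:upper}. Variants and open problems follow in \S\ref{sec:discussion}.

\subsection{Problem Definition}

\subsubsection{Computational Model}
We use the model of routing via matchings of Alon, Chung and Graham~\cite{acg}. Every vertex of a connected graph $G$ holds exactly one \emph{pebble}, and all pebbles are distinct. A \emph{placement} is a bijection between pebbles and vertices. In a \emph{round}, a matching of $G$ is chosen and the two pebbles on each of its edges are swapped. A \emph{schedule} is a sequence of rounds. Running a schedule backwards undoes it.

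\subsubsection{Task}
Given an initial and a final placement, the task is to find a short schedule that turns the first into the second. The \emph{routing number} $\rt(G)$ is the least number of rounds that suffices for every pair of placements.

Let $[k]=\{1,\dots,k\}$, let $P_n$ be the path on $[n]$, and let $\square$ denote the Cartesian product. We study the grid $P_n\square P_n$. Its \emph{cell} $(d,x)$ lies in row $d$ and column $x$.

An algorithm is \emph{uniaxial} if every round is declared horizontal or vertical, independently of the placements, and uses only edges of that direction. The matchings themselves may depend on the placements. Any fixed sequence of row phases and column phases is uniaxial.

\subsection{Results}

\begin{thm}[The upper bound]\label{thm:upper}
For $n\ge2$ we have $\rt(P_n\square P_n)\le 2.7\,n+O(\log n)$. A schedule of this length can be computed deterministically in polynomial time.
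\end{thm}

\begin{thm}[The lower bound for uniaxial algorithms]\label{thm:lower}
A uniaxial algorithm for $P_n\square P_n$ needs more than $2\sqrt2\,n-5$ rounds in the worst case.
\end{thm}

Together with the product bound \eqref{eq:known} below, Theorem~\ref{thm:upper} gives $(2D-1.3)n+O(\log n)$ rounds for the grid of side $n$ in every dimension $D\ge2$. Table~\ref{tab:bounds} compares the bounds.

\begin{table}[htbp]
\centering
\caption{Coefficient of $n$ in the worst-case number of rounds.}\label{tab:bounds}
\medskip
\begin{tabular}{l|c|c}
 & This work & Previously \cite{acg,ba}\\\hline
Upper bound, two dimensions & $\mathbf{2.7}$ & $3$\\
Upper bound, $D$ dimensions & $\mathbf{2D-1.3}$ & $2D-1$\\
Lower bound, two dimensions, uniaxial & $\mathbf{2\sqrt2}$ & $2$\\
Lower bound, two dimensions, general & --- & $2$
\end{tabular}
\end{table}

\subsection{Related Work}

The three-phase algorithm goes back to the theory of rearrangeable switching networks~\cite{benes}. Baumslag and Annexstein~\cite{ba} developed it for product networks; see also Leighton~\cite{leighton}. Alon, Chung and Graham~\cite{acg} introduced the routing number and proved
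\begin{equation}\label{eq:known}
\rt(P_n)\le n\qquad\text{and}\qquad \rt(G\square H)\le 2\,\rt(G)+\rt(H).
\end{equation}
To our knowledge, the resulting constant $3$ for the square grid is the best in the literature. The three-phase algorithm is used in recent work on fermionic permutations~\cite{lxd} and on syndrome extraction~\cite{chu}. Asymptotically tight worst-case bounds are known for other classes, such as trees~\cite{zhang} and strong expanders of constant degree~\cite{nenadov}.

A second line of work looks for short schedules for a given permutation. Finding a shortest one is NP-hard on general graphs~\cite{br,ksy}. Kawahara, Saitoh and Yoshinaka~\cite{ksy} come within one round of the optimum on paths. Bansal, G\"unl\"uk and Shapley~\cite{bgs} obtain $2\,\mathrm{OPT}+2h$ rounds on $h\times n$ grids. Their algorithm has the same three phases and does not improve the worst case for squares.

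If a processor may hold several packets and use all its links at once, the diameter can be reached. Leighton, Makedon and Tollis~\cite{lmt} route in $2n-2$ steps with queues of constant size. Kaufmann, Meyer and Sibeyn~\cite{kms} need $2n+O(1)$ steps with queues of size two. These algorithms rely on the spare storage and do not yield schedules of swaps.

Several of our tools are adapted from earlier work. Spreading items evenly before the main phase is the idea behind Valiant's routing scheme~\cite{valiant} and the unshuffle step of Schnorr and Shamir~\cite{ss}. Lemma~\ref{lem:path} extends the usual zero--one analysis of odd--even transposition sort~\cite{leighton} to edges with release times. Lemma~\ref{lem:even} iterates the flow argument known as two-way rounding~\cite{knuth}.

\section{The Lower Bound}\label{sec:lower}

The lower bound cuts the schedule in the middle and asks which pebble occupies a corner at that moment.

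\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm always finishes within $T$ rounds, and let $t=\lfloor T/2\rfloor$. Let $S$ be the set of cells from which a pebble can reach $(1,1)$ in the first $t$ rounds. Let $S'$ be the set of cells that it can reach from $(1,1)$ in the remaining rounds. Both sets depend only on the declared directions.

If $u$ of the first $t$ rounds are horizontal, then
\[
|S|\le (u+1)(t-u+1)\le (t/2+1)^2\le (T+5)^2/16 .
\]
The last bound also holds for $|S'|$, since $T-t\le(T+1)/2$.

If $|S|+|S'|\le n^2$, some permutation sends all of $S$ to cells outside $S'$. No pebble could then be in $(1,1)$ after round $t$, which is impossible. Hence $(T+5)^2/8>n^2$.
\end{proof}

Without the restriction, about $t^2/2$ cells can reach a corner in $t\le n$ rounds, rather than $t^2/4$. The algorithm below uses part of this difference.

\section{Notation and Algorithmic Framework for the Upper Bound}\label{sec:tools}

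This section provides two lemmas on routing along a path, one on dividing pebbles evenly, and one on leveling the contents of the columns.

\subsection{Notation and Setup}

All constants hidden in $O(\cdot)$ are absolute. Besides \eqref{eq:known} and the max-flow min-cut theorem, we use two standard facts~\cite{schrijver}. Both have polynomial-time algorithms.
\begin{itemize}
\item \emph{K\H{o}nig's theorem.} The edges of a bipartite multigraph of maximum degree at most $\Delta$ can be partitioned into $\Delta$ matchings.
\item \emph{Flow rounding.} For every real flow from a source to a sink there is an integer flow whose value on each arc is the floor or the ceiling of the original value.
\end{itemize}

The steps of our algorithm overlap in time, because some rows start a step before others have finished the previous one. We make sure that each single cell takes part in the steps in their given order. Swaps on disjoint pairs of cells commute, so the outcome is the same as if the steps were run one after another.

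\subsection{Routing on a Path}

Consider $P_\ell$ with edges $f_k=\{k,k+1\}$, and let the pebble at $i$ have target $\sigma(i)$, where $\sigma$ is a permutation. Define
\[
A(k,j)=|\{i\le k:\sigma(i)>j\}|,\qquad B(k,j)=|\{i>k:\sigma(i)\le j\}| .
\]
Counting the $i\le k$ with $\sigma(i)\le j$ in two ways gives
\begin{equation}\label{eq:AB}
A(k,j)-B(k,j)=k-j .
\end{equation}

\begin{lem}[Routing with release times]\label{lem:path}
Let $\rho_1,\dots,\rho_{\ell-1}\ge0$ be integers, and put
\[
F_j=\max\{\rho_k+A(k,j)+B(k,j)\;:\;A(k,j)>0,\ B(k,j)>0\},
\]
where the maximum is over $k$ and $\max\emptyset=0$. Then $\sigma$ has a schedule that uses each edge $f_j$ only in rounds $t$ with $\rho_j<t\le F_j$.
\end{lem}

\begin{proof}
Call $f_k$ active in round $t$ if $t>\rho_k$ and $t\equiv k\pmod 2$. In every round, swap on all active edges whose pebbles are out of order.

Fix $j$. Call a pebble heavy if its target exceeds $j$, and light otherwise. We show that after round $F_j$ all light pebbles are to the left of all heavy ones. From then on $f_j$ is not used, and once this holds for all $j$, every pebble is at its target.

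The pattern of heavy and light pebbles changes exactly when a heavy pebble is directly to the left of a light one on an active edge. We may ignore swaps between pebbles of the same kind. Then heavy pebbles move only right, light pebbles move only left, and each kind keeps its order. Number the heavy pebbles from the left and the light ones from the right. If heavy pebble $p$ starts to the left of light pebble $q$, the two have to be swapped. Call this swap $(p,q)$. It happens on the edge $f_k$ with $k=p+j-q$.

The two pebbles are adjacent as soon as the swaps $(p+1,q)$ and $(p,q+1)$, if required, have happened. Those swaps use $f_{k+1}$ and $f_{k-1}$, so their rounds have the parity of $k+1$. Therefore $(p,q)$ happens either exactly one round after one of them, or no later than round $\rho_k+2$.

If any swap is required, the last one is $(1,1)$. Tracing back from it, we find a swap $(p,q)$ on an edge $f_k$ such that $(1,1)$ happens by round
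\[
\rho_k+2+(p-1)+(q-1)=\rho_k+p+q .
\]
Just before swap $(p,q)$, the heavy pebbles $1,\dots,p$ are at positions at most $k$. They also started at such positions, so $A(k,j)\ge p\ge 1$. Likewise $B(k,j)\ge q\ge1$. Hence $\rho_k+p+q\le F_j$.
\end{proof}

A first consequence is that pebbles of density at most one half can move at full speed.

\begin{lem}[Moving a sparse set]\label{lem:sparse}
Suppose that some pebbles on a path are marked, and that every interval of $L$ vertices contains at most $L/2+c$ of them. Suppose that the marked pebbles have distinct targets, each within distance $a$ of its pebble, where $a$ is an integer. Then $a+2c$ rounds suffice to bring them to their targets.
\end{lem}

\begin{proof}
Assign the remaining targets to the unmarked pebbles in increasing order, and apply Lemma~\ref{lem:path} with all $\rho_k=0$. Let $A=A(k,j)$ and $B=B(k,j)$ be positive. A pebble counted by $A$ and a pebble counted by $B$ are out of order. So one of the two numbers counts only marked pebbles.

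If $A$ does, these pebbles start in $(j-a,k]$. Then $A\le(k-j+a)/2+c$, and \eqref{eq:AB} gives $A+B=2A-(k-j)\le a+2c$. If $B$ does, its pebbles start in $(k,j+a]$, and $A+B=2B+(k-j)\le a+2c$.
\end{proof}

\subsection{Even Decompositions}

Two placements define a bipartite multigraph in which every pebble joins its column in the first placement to its column in the second. The edges at a column are ordered by the rows of their pebbles. We need decompositions that respect these orders.

\begin{lem}[Even decomposition]\label{lem:even}
Let $G$ be an $r$-regular bipartite multigraph with a linear order on the edges at each vertex. Let $I$ range over all initial and final parts of these orders.
\begin{enumerate}
\item For every $r_1\in[r]$ there is an $r_1$-regular spanning subgraph $G_1$ with $\bigl||I\cap G_1|-|I|r_1/r\bigr|<1$ for all $I$.
\item The edges can be labeled with $1,\dots,r$ so that each label forms a perfect matching and, for all $I$ and $j\in[r]$, the number of edges in $I$ with label at most $j$ is within $\lceil\log_2r\rceil$ of $|I|j/r$.
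\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, replace each left vertex $v$ by a directed path from the source through nodes $(v,r),(v,r-1),\dots,(v,1)$. Let the $t$-th edge at $v$ leave from $(v,t)$. Treat the right vertices in the same way, with all arcs reversed and the sink in place of the source. Send $r_1/r$ units along every edge of $G$. The arcs of the paths then carry the values $|I|r_1/r$ for the initial parts $I$, and the arcs at the source and the sink carry $r_1$. Round this flow and let $G_1$ consist of the edges that carry one unit. The bound for final parts follows by taking complements.

For the second claim use induction on $r$, the case $r=1$ being trivial. Take $G_1$ with $r_1=\lfloor r/2\rfloor$. Label it recursively with $1,\dots,r_1$, and label its complement with the other labels. For $j\le r_1$, the number in question is within $\lceil\log_2r\rceil-1$ of $|I\cap G_1|j/r_1$, and this is within $1$ of $|I|j/r$. For $j>r_1$, apply the same argument to the complement and count the labels greater than $j$.
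\end{proof}

\subsection{Leveling the Columns}

The next lemma concerns an array that is full except for a deficit of $\delta$ rows' worth of weight. The deficit may be located anywhere. We want to make all column sums equal by short horizontal moves, without overloading a cell. The proof uses the isoperimetric inequality of the path: for a nonempty set $Y\subseteq[n]$, the set $N_a(Y)$ of vertices within distance $a$ of $Y$ satisfies
\begin{equation}\label{eq:iso}
|N_a(Y)|\ge\min\{n,|Y|+a\}.
\end{equation}

\begin{lem}[Leveling]\label{lem:level}
Let the cells of an array with $e$ rows and $n$ columns have weights in $[0,1]$ that sum to $(e-\delta)n$. Let row $d$ have a \emph{reach} $a(d)\in\{0,\dots,n\}$ and a \emph{capacity} $c(d)\ge1$. Assume that every set $Z\subseteq[e]$ satisfies
\begin{equation}\label{eq:cond}
\sum_{d\in[e]\setminus Z}a(d)\ge\delta n\qquad\text{or}\qquad\sum_{d\in Z}c(d)\ge e-\delta .
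\end{equation}
Then the weight can be redistributed fractionally within the rows so that every column has weight $e-\delta$. In row $d$, no weight moves farther than $a(d)$ and no cell ends with more than $c(d)$.
\end{lem}

\begin{proof}
Build a network with an origin node and a target node for each cell, and a node for each column. The source is joined to each origin by an arc whose capacity is the weight of the cell. Origin $(d,x)$ is joined to target $(d,x')$ with infinite capacity if $|x-x'|\le a(d)$. Target $(d,x')$ is joined to column $x'$ with capacity $c(d)$. Each column is joined to the sink with capacity $e-\delta$. It suffices to show that every finite cut has capacity at least $(e-\delta)n$.

Let $X$ be the set of columns on the sink side, and let $\xi=|X|$. The other columns contribute $(e-\delta)(n-\xi)$ to the cut. We show that the rows contribute at least $(e-\delta)\xi$. Let $Y_d$ be the set of $x\in X$ whose target $(d,x)$ is on the sink side, and let $Z=\{d:Y_d=\emptyset\}$. A row $d\in Z$ contributes at least $c(d)\xi$. So we are done if the second alternative of \eqref{eq:cond} holds.

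Assume the first alternative. Write the weight of row $d$ as $n-\Delta_d$, so that $\Delta_d\ge0$ and $\sum_d\Delta_d=\delta n$. For $d\notin Z$, all origins of row $d$ in $N_{a(d)}(Y_d)$ are on the sink side. By \eqref{eq:iso} and $c(d)\geq 1$, the row contributes at least
\[
(\xi-|Y_d|)+|N_{a(d)}(Y_d)|-\Delta_d
\;\ge\;\xi+\min\{n-\xi,a(d)\}-\Delta_d
\;\ge\;\xi+\Bigl(1-\frac\xi n\Bigr)a(d)-\Delta_d .
\]
Each row in $Z$ contributes at least $\xi$. The sum over all rows is thus at least
\[
e\xi+\Bigl(1-\frac\xi n\Bigr)\delta n-\delta n=(e-\delta)\xi. \qedhere
\]
\end{proof}

\section{The Upper Bound}\label{sec:upper}

By \eqref{eq:known} we may assume that $n$ exceeds a large constant. The algorithm treats the initial and the final placement alike. It moves the pebbles of both until they agree on the rows.

\begin{thm}[Aligning the rows]\label{thm:align}
For any two placements on $P_n\square P_n$ there are two schedules of $0.85n+O(\log n)$ rounds, one for each placement, after which every pebble lies in the same row in both.
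\end{thm}

Each of the two schedules has three steps. The first splits the grid into halves, the second moves pebbles along the rows, and the third moves them along the columns.

\subsection{Splitting the Grid into Halves}

The top $\lfloor n/2\rfloor$ rows and the bottom $\lceil n/2\rceil$ rows form the two \emph{halves} of the grid. From now on, the rows of each half are numbered from the boundary of the grid towards its middle.

\begin{lem}[Rows near the boundary finish early]\label{lem:half}
For any two placements there are two schedules after which every pebble lies in the same half in both. They touch row $d$ of a half only in the first $d+3$ rounds.
\end{lem}

\begin{proof}
Apply the first part of Lemma~\ref{lem:even} to the $n$-regular multigraph of the two placements, with $r_1=\lfloor n/2\rfloor$. In every column of either placement, send the pebbles of $G_1$ to the top half and the others to the bottom half, keeping the order within both groups. Use Lemma~\ref{lem:path} with all $\rho_k=0$.

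Let $U(k)$ be the number of pebbles of $G_1$ in the top $k$ cells of the column. Then $U(k)>kr_1/n-1\ge(k-3)/2$. For $j\le r_1$, the pebbles with target at most $j$ are the first $j$ pebbles of $G_1$. If $B(k,j)>0$, then $B(k,j)=j-U(k)$ and $A(k,j)=k-U(k)$, and the sum is less than $j+3$. Hence $F_j\le j+3$. This proves the claim for the top half. The bottom half is symmetric, with the complement of $G_1$ in place of $G_1$.
\end{proof}

The halves are now independent. For the rest of the construction fix one of them, and let $h=n/2+O(1)$ be its number of rows. The \emph{two placements} are those that Lemma~\ref{lem:half} produces in this half.

\subsection{Coloring the Pebbles}

We select the pebbles for the first $0.15n$ rows in $150$ groups, called colors. Put
\[
s=\Bigl\lfloor\frac n{1000}\Bigr\rfloor,\qquad
e_i=\Bigl\lfloor\frac{0.85n+(i-1)s}2\Bigr\rfloor\quad(i\in[150]).
\]
Pebbles of color $i$ will be sent to the rows $(i-1)s+1,\dots,is$. They are taken from the rows $d\le e_i$, because a pebble that leaves row $d$ at time $d$ reaches row $(i-1)s$ only at time $2d-(i-1)s$. Note that $e_i<h$. The time that row $d$ spends on horizontal moves is given by its reach
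\[
a(d)=\max\bigl\{0,\ \lfloor\min\{0.35n,\ 0.85n-2d\}\rfloor\bigr\}.
\]

Call the rows $d\le n/4$ \emph{outer} and the others \emph{inner}. Partition the outer rows, and separately the inner rows, into \emph{bands} of between $25000$ and $50000$ consecutive rows. Cut every row, from the left, into $q=\lfloor n/300\rfloor$ \emph{segments} of $300$ cells and a \emph{remainder} of fewer than $300$ cells.

\begin{lem}[Coloring]\label{lem:color}
One can give some of the pebbles a color in $[150]$, and assign to every colored pebble one column for each of the two placements, so that the following holds in each placement.
\begin{enumerate}
\item[(a)] A pebble of color $i$ lies in a segment of a row $d\le e_i$. No segment contains two pebbles of the same color.
\item[(b)] A colored pebble in row $d$ is within distance $a(d)+O(1)$ of its assigned column.
\item[(c)] Every column is assigned exactly $s$ pebbles of each color, and at most $s/2+O(1)$ of these lie in inner rows.
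\item[(d)] Every column is assigned at most $\beta$ pebbles in total from a band of $\beta$ rows.
\end{enumerate}
\end{lem}

\begin{proof}
We choose disjoint sets of candidates for the colors, find a fractional solution with Lemma~\ref{lem:level}, and round it.

\emph{Candidates.} Let every pebble join its segment or remainder in the first placement to its segment or remainder in the second. This bipartite multigraph has maximum degree $300$. By K\H{o}nig's theorem the pebbles fall into classes $K_1,\dots,K_{300}$ such that, in both placements, every segment contains exactly one pebble of each class and every remainder at most one.

Fix $i\in[150]$. A \emph{candidate} is a pebble of $K_i$ that lies in a segment of one of the first $e_i$ rows in both placements. Only candidates receive color $i$, which ensures (a). Exactly $e_iq$ pebbles of $K_i$ satisfy the condition in the first placement, and at most $(h-e_i)q+h$ violate it in the second. So there are $(e_i-\delta)q$ candidates, where
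\begin{equation}\label{eq:delta}
0\le\delta\le h-e_i+O(1)=\Bigl(0.075-\frac{i-1}{2000}\Bigr)n+O(1).
\end{equation}
Define
\[
\theta=\frac{s}{e_i-\delta},\qquad \kappa_i=\frac{0.46}{24+i}+0.00054 .
\]
Since $h\ge e_i-\delta\ge 2e_i-h-O(1)\ge0.35n-O(1)$, for large $n$ we have
\begin{equation}\label{eq:theta}
0.002-O(1/n)\le\theta<0.003<\kappa_i .
\end{equation}

\emph{Weights.} Consider either placement. Give each candidate weight $n/q$, and spread it over its row as follows. A candidate in the $t$-th segment gives the cell in column $x$ the length of $[x-1,x]\cap[(t-1)n/q,\,tn/q]$. Since $0\le tn/q-300t<300$, this weight lies within distance $O(1)$ of the candidate. Every cell of the first $e_i$ rows gets a weight in $[0,1]$, and the total is $(e_i-\delta)n$.

\emph{Leveling.} We apply Lemma~\ref{lem:level} to these rows with reach $a(d)$, capacity $\kappa_i/\theta\ge1$ in outer rows, and capacity $1$ in inner rows. To verify \eqref{eq:cond}, let $Z$ violate the first alternative. Let $un$ be the number of outer rows in $Z$. Let $zn$ be the number of rows $d$ with $n/4<d\le0.425n$ that are not in $Z$. The reaches of the latter rows, in increasing order, are at least $0,2,4,\dots$, so they sum to at least $zn(zn-1)$. With \eqref{eq:delta} we get
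\[
0.35\Bigl(\frac14-u\Bigr)+z^2\le0.075-\frac{i-1}{2000}+O(1/n).
\]
Writing $\gamma=(24+i)/2000$, this says that $0.35u\ge\gamma+z^2-O(1/n)$.

Let $\lambda=1000\kappa_i=0.23/\gamma+0.54$. Completing the square gives
\[
\lambda z^2-0.7z\ge-\frac{0.1225}\lambda\ge-\frac{0.1225}{0.23}\,\gamma\ge-0.54\gamma .
\]
Hence $\lambda(\gamma+z^2)\ge0.23+0.7z$, and so $\lambda u\ge0.657+2z-O(1/n)$. The set $Z$ contains at least $(0.175-z)n-O(1)$ inner rows. By \eqref{eq:theta},
\[
\theta\sum_{d\in Z}c(d)\ge\frac n{1000}\bigl(\lambda u+0.35-2z\bigr)-O(1)\ge\frac{1.007\,n}{1000}-O(1)\ge s .
\]
Dividing by $\theta$ gives the second alternative of \eqref{eq:cond}.

Redistribute the weight by Lemma~\ref{lem:level}, keeping track of the candidate that each portion comes from, and multiply all weights by $\theta$. Now every candidate sends a total of $\theta n/q<1$ to cells of its row $d$ within distance $a(d)+O(1)$. Every column receives exactly $s$, and every cell at most $\kappa_i$. The inner cells of a column together receive at most
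\[
\theta\,\bigl(e_i-\lfloor n/4\rfloor\bigr)\le s\cdot\frac{e_i-n/4+1}{2e_i-n/2-O(1)}=\frac s2+O(1).
\]

\emph{Rounding.} We join the fractional solutions of the two placements into one flow. Every candidate is represented by an arc that carries $\theta n/q$. For the first placement, the source sends $s$ units to each column $x$. From there the flow splits between two nodes $(x,\text{outer})$ and $(x,\text{inner})$. It then splits among the nodes $(x,\mathcal B)$, where $\mathcal B$ is an outer or inner band, respectively. The node $(x,\mathcal B)$ passes to each candidate in $\mathcal B$ the amount that this candidate sends to column $x$. The second placement gives a mirrored network from the candidates to the sink.

Round this flow. A candidate receives color $i$ if its arc carries one unit, and the path of this unit determines its two columns. Arcs with integer values, including zero, keep their values. This gives (b) and the first part of (c). The second part of (c) is the bound on the arc of $(x,\text{inner})$.

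After all colors have been treated, a column is assigned at most $\sum_i(\kappa_i\beta+1)$ pebbles from a band of $\beta$ rows. We have
\[
\sum_{i=1}^{150}\kappa_i\le0.46\ln\frac{174}{24}+0.081<0.993 ,
\]
and $0.993\beta+150\le\beta$ for $\beta\ge25000$. This proves (d).
\end{proof}

\subsection{Moving Along the Rows}

\begin{lem}[Reaching the assigned columns]\label{lem:rows}
In either placement, the colored pebbles of a band can be brought to their assigned columns in $a(d)+O(1)$ rounds, where $d$ is any row of the band. Only edges inside the band are used.
\end{lem}

\begin{proof}
Let the band have $\beta$ rows. A \emph{block} consists of the $\beta$ segments of the band that cover the same columns. Let every colored pebble join the pair formed by its block and its color to its assigned column. By (a) and (d), this bipartite multigraph has maximum degree at most $\beta$. K\H{o}nig's theorem therefore gives every colored pebble a row of the band, such that pebbles with the same row have distinct assigned columns, and each row gets at most one pebble of each color from each block.

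Blocks have constant size, so $O(1)$ rounds inside the blocks bring all colored pebbles to these rows. Now each segment contains at most $150$ colored pebbles, and the remainders contain none. So an interval of $L$ cells in a row contains at most $L/2+150$ of them. The reach varies by $O(1)$ within the band. By (b), every colored pebble is thus within distance $a(d)+O(1)$ of its column. Apply Lemma~\ref{lem:sparse} to all rows of the band in parallel.
\end{proof}

Every band starts this step as soon as all its rows have finished the step of Lemma~\ref{lem:half}. Hence, for a suitable integer constant $C$, rows $k$ and $k+1$ have both finished by round
\begin{equation}\label{eq:release}
\rho_k=k+a(k)+C .
\end{equation}

\subsection{Moving Along the Columns and Deducing the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
Apply Lemmas~\ref{lem:half}, \ref{lem:color} and~\ref{lem:rows}, and consider the two resulting placements of one half. In both, every column contains $s$ pebbles of each color and $h-150s$ uncolored pebbles. So the pebbles of each color form a regular multigraph between the columns, and so do the uncolored pebbles. Label each of these multigraphs by the second part of Lemma~\ref{lem:even}.

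A pebble of color $i$ with label $l$ gets the target row $(i-1)s+l$. An uncolored pebble with label $l$ gets the target row $150s+l$. The target row of a pebble is the same in both placements, and every column contains exactly one pebble for each target row. We route all columns by Lemma~\ref{lem:path} with the release times \eqref{eq:release}. Fix a column of either placement. By \eqref{eq:AB}, it remains to prove that
\begin{equation}\label{eq:goal}
2k+a(k)-j+2B(k,j)\le0.85n+O(\log n)\qquad\text{whenever }B(k,j)>0 .
\end{equation}
Here $B(k,j)$ counts the pebbles of the column that lie beyond row $k$ and have target row at most $j$.

Call $0,s,2s,\dots,150s$ and $h$ the \emph{breakpoints}. By Lemma~\ref{lem:even}, the function $j\mapsto B(k,j)$ is within $\lceil\log_2 n\rceil$ of the linear interpolation of its values at the breakpoints.

Let $g=\lfloor n/4\rfloor$ be the last outer row. No pebble has left its band in Lemma~\ref{lem:rows}, so (c) gives $B(g,is)\le is/2+O(1)$ for $0\le i\le150$. Also $B(g,h)=h-g=h/2+O(1)$. Interpolation yields
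\begin{equation}\label{eq:halfbound}
B(g,j)\le j/2+O(\log n)\qquad\text{for all }j .
\end{equation}
We distinguish three ranges of $k$.

\emph{Case $k\le g$.} Here $a(k)\le0.35n$ and $B(k,j)\le(g-k)+B(g,j)$. By \eqref{eq:halfbound}, the left side of \eqref{eq:goal} is at most $0.35n+2g+O(\log n)\le0.85n+O(\log n)$.

\emph{Case $g<k\le0.425n$.} Here $2k+a(k)\le0.85n$ and $B(k,j)\le B(g,j)$. So \eqref{eq:goal} follows from \eqref{eq:halfbound}.

\emph{Case $k>0.425n$.} Here $a(k)=0$. Let $j_0$ be the largest of $0,s,\dots,150s$ with $B(k,j_0)=0$. We claim that
\begin{equation}\label{eq:j0}
j_0\ge2k-0.85n-O(1).
\end{equation}
If $j_0=150s$, this follows from $k\le h$. Otherwise $j_0=(i-1)s$, and some pebble of color $i$ lies beyond row $k$. By (a), and because the pebble has stayed in its band, $k\le e_i+O(1)$. The definition of $e_i$ now gives \eqref{eq:j0}.

All rows beyond $k$ are inner. So (c) gives $B(k,j)\le(j-j_0)/2+O(1)$ at the breakpoints $j$ with $j_0\le j\le150s$. The same bound holds at $j=h$, since $B(k,h)=h-k\le0.075n+1$ and $h-j_0\ge0.35n-1$. Interpolation yields $B(k,j)\le(j-j_0)/2+O(\log n)$ for all $j\ge j_0$. If $B(k,j)>0$, then $j>j_0$. The left side of \eqref{eq:goal} is then at most $2k-j_0+O(\log n)$, and \eqref{eq:j0} completes the case.

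The two halves are treated in parallel, so both schedules end by round $0.85n+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:align} to the initial and the final placement. Run the first schedule. The result differs from the result of the second schedule only by a permutation within each row, which takes $n$ rounds by \eqref{eq:known}. Then run the second schedule backwards. The total is
\[
2\bigl(0.85n+O(\log n)\bigr)+n=2.7n+O(\log n).
\]
The construction consists of polynomially many bipartite edge colorings, flow computations with rational data of polynomial size, and runs of odd--even transposition sort. Hence it takes deterministic polynomial time.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

\subsection{Variants of the Model}

A round of swaps is a legal step of a mesh-connected computer with one packet per processor. So Theorem~\ref{thm:upper} also bounds off-line permutation routing on such a mesh. It holds as well if some pebbles are indistinguishable or some cells are empty, since one can add labels and dummy pebbles. It does not give a sorting algorithm, because the schedule depends on all destinations from the first round on.

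The proof of Theorem~\ref{thm:lower} uses only that every cell is always occupied and that a pebble moves at most one step per round along the declared axis. It already applies to pebbles of two kinds, namely those that start in $S$ and all others. It does not cover algorithms that choose the sequence of axes after seeing the permutation.

\subsection{Summary and Future Work}

The routing number of the $n\times n$ grid is at most $2.7n+O(\log n)$. This removes three tenths of the gap between the classical bounds and is below what any uniaxial algorithm can achieve. The gain comes from horizontal moves in rows that are waiting for the rest of their columns.

The main open problem is whether $(2+o(1))n$ rounds suffice. The parameters above were chosen to keep the calculations short. A more substantial loss is that each color reserves its capacity $\kappa_i$ in all outer rows, whether or not it can use them. A version of Lemma~\ref{lem:level} that treats all colors together may lower the constant further. We have also left the middle phase of $n$ horizontal rounds untouched. Finally, the best constant for uniaxial algorithms lies between $2\sqrt2$ and $3$ and remains to be determined.

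\end{document}
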